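# Random dipoles localize at every energy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Larcher, Menotti, Tanatar and Vignolo studied a particle moving on a chain among randomly pinned dipolar impurities. They found extended states when the interaction is cut off at nearest neighbours, and numerical evidence that its $1/n^3$ tail removes them. We prove that the tail removes them for every impurity core, every concentration and every nonzero tail strength. The localization length is bounded over the whole spectrum, the spectrum is almost surely pure point, and wave packets do not spread. For any tail $1/n^\beta$ with $\beta>1$, the spectrum is again pure point, and the localization length is finite except possibly at the two edges of the free band.

## I. INTRODUCTION

In one dimension, independent random site energies localize every state [2], even if they take only two values [3]. Correlations can change this. In the random-dimer model each impurity is transparent at a special energy, where the localization length diverges [4]. Wave packets then spread superdiffusively [5], although the spectrum remains pure point [6].

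Larcher *et al.* [1] proposed an ultracold-atom realization in which dipolar impurities occupy random sites of an optical lattice. With the interaction truncated to three sites, they found zero, one or two transparent energies. With the tail restored, their computed localization length had finite peaks, and they concluded that localization returns throughout the spectrum. This conclusion rests on simulations for a few parameter values, and the Born approximation still predicts divergences.

The rigorous results known to us do not decide the question. Transfer-matrix methods cover impurities of finite range [6], Markov potentials [7], and Hölder functions of hyperbolic dynamics, which correspond to exponential tails [8]. The results of Refs. [6,8] allow exceptional energies, as they must. Power-law correlations have been treated at weak coupling [9]. For impurities with power-law tails, localization is known near spectral edges when the amplitudes have a density [10]. For discrete amplitudes, Chulaevsky showed that such tails smooth the disorder, and obtained localization at strong disorder or low energy [11]. Kotani theory [12] controls only almost every energy. It therefore misses isolated resonances, and it does not give pure point spectrum for two-valued disorder.

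Here we settle the question with no small or large parameter. We first show that the localization length is finite at any energy lying outside the spectrum of a single impurity arrangement. Rare copies of that arrangement act as barriers. The barrier idea goes back to Simon and Spencer [13], and was combined with averaging over continuous disorder in Refs. [14,15]. That averaging is unavailable here, and we replace it by rearrangements of impurities that preserve many multipole moments. We then show that a power-law tail makes it impossible for all finite clusters to be transparent at the same energy.

Section II gives the model and the theorem. Section III reduces the theorem to the existence of spectral gaps, Sec. IV constructs the gaps, and Sec. V concludes.

## II. THE PHYSICAL MODEL

With hopping and lattice spacing set to one, the tight-binding Hamiltonian of Ref. [1] is
$$
(H\psi)(n)=-\psi(n+1)-\psi(n-1)+V(n)\psi(n),\qquad V(n)=\sum_l\rho_l\,u(n-l).
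$$
Here $\rho_l\in\{0,1\}$, and $u$ is real and even, with
$$
u(n)=\lambda|n|^{-\beta}\quad\text{for }|n|\ge n_0 .
$$
The core values $u(n)$, $|n|<n_0$, are arbitrary.

A configuration is *admissible* if its impurities are at least $h\ge1$ sites apart. In the random chain, the distances between consecutive impurities are independent and equal $h+j$ with probability $p(1-p)^j$, where $j\ge0$ and $0<p<1$. This stationary hard-core gas has concentration $\mathcal C=(h-1+1/p)^{-1}$. The dipolar model of Ref. [1] has $\beta=3$, $n_0=2$, $h=3$ and $\mathcal C=1/4$. The case $h=1$ is Bernoulli disorder.

We use three properties of this gas. Throughout, $c$ and $C$ are positive constants whose values may change.

**(a)** Given the occupations outside a finite set, an admissible filling with $j$ impurities has weight proportional to $z^j$, where $z=p(1-p)^{-h}$.

**(b)** Any admissible pattern on a finite set $S$ has probability at least $c^{|S|}$, given all occupations at distance at least $h$ from $S$. This follows from (a) by leaving the intermediate sites empty.

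**(c)** The distance back to the last impurity, capped at $h$, is a finite irreducible aperiodic Markov chain. Events on two half-lines a distance $r$ apart are therefore independent up to a factor $1+O(e^{-cr})$. Moreover, if a continuous function $f$ changes by at most $c_l$ when $\rho_l$ is changed, and $\sum_l c_l<\infty$, then
$$
\mathbb P(|f-\mathbb Ef|>t)\le2\exp\Big(-ct^2\Big/\sum_l c_l^2\Big). \tag{1}
$$
This standard bound [16] follows from Azuma's inequality, since coupling bounds the martingale increments by $C\sum_{j\ge0}e^{-cj}c_{l+j}$.

For an interval $B$, let $H_B$ be the restriction of $H$ and $G_B=(H_B-E)^{-1}$. Let $T_B$ be the ordered product over $n\in B$ of the transfer matrices
$$
T_n=\begin{pmatrix}V(n)-E&-1\\1&0\end{pmatrix}.
$$
The Lyapunov exponent is
$$
\Lambda(E)=\frac1{\mathcal L_{loc}(E)}=\lim_{N\to\infty}\frac1N\,\mathbb E\ln\|T_{[1,N]}\|.
$$

**Theorem.** *Let $\beta>1$ and $\lambda\ne0$. The core, $h$ and $p$ are arbitrary.*

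*(i) $\Lambda$ is continuous, and $\Lambda(E)>0$ for every real $E\neq\pm2$. For $\beta=3$ also $\Lambda(\pm2)>0$, so that $\sup_E\mathcal L_{loc}(E)<\infty$.*

*(ii) With probability one $H$ has pure point spectrum, and every eigenfunction, with eigenvalue $E$, satisfies*
$$
\limsup_{|n|\to\infty}|n|^{-1}\ln|\psi(n)|\le-\Lambda(E)<0 .
$$

*(iii) If $\Lambda>0$ on a compact interval $\Delta$, there are $C,\kappa>0$ such that*
$$
\mathbb E\sup_t\big|\langle x|e^{-itH}1_\Delta(H)|y\rangle\big|\le Ce^{-|x-y|^\kappa}.
$$
*For $\beta=3$, $\Delta$ may contain the whole spectrum. All position moments of a particle started on one site then stay bounded in time.*

## III. NATURE OF THE SPECTRUM

### A. Resonances of a finite segment

The first estimate is an elementary form of the smoothing by distant impurities found in Ref. [11].

**Lemma 1.** *There is $\alpha>0$ with the following property. Let $B,B'$ be intervals contained in an interval of $D$ sites. For every $E$,*
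$$
\mathbb P\big(\operatorname{dist}(E,\sigma(H_B))\le\epsilon\big)\le CD^2(D^\beta\epsilon)^\alpha .
$$
*If $\operatorname{dist}(B,B')\ge D/4$, the same bound holds for $\operatorname{dist}(\sigma(H_B),\sigma(H_{B'}))$.*

*Proof.* Fix a large constant $A$. For $1\le i\le I$, let $l_i$ be the site at distance $A^iD$ to the right of the enclosing interval. Condition on all other occupations.

Suppose two fillings of these sites first differ at $l_i$. The contribution of $l_i$ dominates the sum of the later ones, both in the potential difference $\delta V$ and in its derivative. Both therefore have a fixed sign on the interval, with
$$
|\delta V|\ge c(A^iD)^{-\beta},\qquad |\delta V'|\ge c(A^iD)^{-\beta-1}.
$$
By the min–max principle, each eigenvalue of $H_B$ changes by at least $cA^{-I(\beta+1)}D^{-\beta}$. So does each difference between an eigenvalue of $H_B$ and one of $H_{B'}$.

Take the largest $I$ for which this quantity exceeds $2\epsilon$. (If there is none, the claim is trivial.) For given eigenvalue labels, at most one filling is then resonant.

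Call $l_i$ free if no other impurity lies at distance less than $h$ from it. By (a), any one filling has conditional probability at most $[\max(1,z)/(1+z)]^{\#\text{free}}$. By (b), the mean of this quantity is at most $e^{-cI}$. Summing over at most $D^2$ labels proves the lemma. ∎

Write $P_B=\det(H_B-E)$, with $P_\emptyset=1$. The entries of $T_B$ are $0$ or $\pm P_{B'}$, with $B'\subset B$ an interval. For $B=[x_-,x_+]$ and $x\le y$, Cramer's rule gives
$$
G_B(x,y)=P_{[x_-,x-1]}\,P_{[y+1,x_+]}\big/P_B. \tag{2}
$$
The next bound is similar in spirit to the convergence estimates of Ref. [17].

**Lemma 2.** *For each $E$ there is $C_0$ such that, for all $N\ge2$,*
$$
\mathbb E\max_{B\subset[1,N]}\ln\|T_B\|\le N\Lambda(E)+C_0\ln N .
$$

*Proof.* Let $\Gamma=\max(2,\max_{B\subset[1,N]}\|G_B\|)$. Lemma 1 gives $\mathbb E\ln\Gamma\le C\ln N$. By (2),
$$
|P_B|\ge\Gamma^{-1},\qquad |P_B|\ge\Gamma^{-1}\,|P_{[x_-,x-1]}P_{[x+1,x_+]}| .
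$$
Hence $p_n=\mathbb E\ln|P_{[1,n-1]}|$ satisfies $p_{2n}\ge2p_n-C\ln 2n$. Iterating, and using $p_n\le\mathbb E\ln\|T_{[1,n-1]}\|$, gives $p_n\le n\Lambda+C\ln2n$.

Cutting $[1,N]$ on both sides of a subinterval $B$ gives $|P_B|\le\Gamma^4|P_{[1,N]}|$. Thus $\max_B\|T_B\|\le2\Gamma^4|P_{[1,N]}|$, and the claim follows. ∎

### B. Resonances seen from the ends

Lemma 1 loses a fixed power of the length, which is more than a rare barrier can compensate. Near the ends of a segment, the loss can be reduced to an arbitrarily small power.

**Lemma 3.** *Fix $E$ and $\delta>0$. Let $B$ have at most $N$ sites, and let $\chi$ project on its sites within distance $\ln N$ of either end. Let $\mathcal B$ be an event of probability at least $1/N$ that depends only on occupations within distance $\ln N$ of $B$. Then, uniformly in $B$ and $\mathcal B$,*
$$
\mathbb P\big(\|\chi G_B\chi\|\ge N^\delta\ \big|\ \mathcal B\big)\to0\qquad(N\to\infty).
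$$
*The norm is taken to be infinite when $E\in\sigma(H_B)$.*

*Proof.* By Lemma 1, choose $\theta$ such that $\operatorname{dist}(E,\sigma(H_B))\le N^{-\theta}$ has probability at most $N^{-2}$ for large $N$. Put $\tau=\delta/4$, and fix an integer $K\ge3\beta$ with $K\tau/2>\theta+2\tau$. Define
$$
I=\lfloor\tau\log_2N\rfloor,\quad Q=2^I,\quad s_i=\lfloor3^{i/K}\ln N\rfloor,\quad d=\lceil N^{3\tau/K}\rceil,\quad R=\lceil N^{\tau/2}\rceil .
$$

*Step 1: switches.* A slot of order $i\in\{1,\dots,I\}$ is a set of sites $l+js_i$, $0\le j<2^K$. It is a *switch* if two conditions hold:

- its occupied sites are exactly those whose index $j$ has even binary digit sum, or exactly those with odd digit sum;
- all other sites at distance less than $h$ from its sites are empty.

The two states of a switch contain equally many impurities. By (a), exchanging them preserves the probability law.

Place $\lfloor\ln N\rfloor$ slots of each order one after another, $3h$ sites apart, starting at distance $d$ to the right of $B=[x_-,x_+]$. Since $\log_23<2$, they fit in a length $N^{2\tau/K}$. Do the same on the left.

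By (b), the probability given $\mathcal B$ that some order has no switch on one of the two sides is at most $2I(1-c_K)^{\lfloor\ln N\rfloor}$, with $c_K>0$. This tends to zero. Outside that event, select the first switch of each order on each side. Flipping selected switches changes neither the selection nor $\mathcal B$. The configurations therefore split into classes of $Q^2$ equally likely members.

*Step 2: their fields.* In the Prouhet–Thue–Morse identity [18], $\prod_{r=0}^{K-1}(1-X^{2^r})=\sum_j\pm X^j$, the sign is the parity of the digit sum of $j$. Hence the two states of a right switch of order $i$ give potentials on $B$ that differ, with a fixed sign, by
$$
w_i(x)=|\lambda|(\beta)_K\int_0^{s_i}\!dt_1\cdots\!\int_0^{2^{K-1}s_i}\!\!dt_K\,(l-x+t_1+\dots+t_K)^{-\beta-K}.
$$
Here $(\beta)_K=\beta(\beta+1)\cdots(\beta+K-1)$. Since $N^{2\tau/K}=o(d)$, we have, uniformly in $i$ and $x$,
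$$
w_i(x)=(1+o(1))\,3^iw(x),\qquad w(x)=C_K(\ln N)^K(x_++d-x)^{-\beta-K}.
$$

Label the states of the right switches by $t\in\{0,\dots,Q-1\}$. Its $i$th binary digit, counted from the lowest, is 1 when switch $i$ gives the higher potential. Increasing $t$ by one raises the potential by $w_i-\sum_{j<i}w_j$ for some $i$, which is at least $w>0$. For large $N$,
$$
w(x)\ge N^{-4\tau}=N^{-\delta}\qquad(x_+-x\le\ln N), \tag{3}
$$
$$
\sum_iw_i(x)\le N^{2\tau}R^{-K}\le\tfrac14N^{-\theta}\qquad(x_+-x\ge R). \tag{4}
$$
Label the left switches by $t'$ in the same way. Write $H(t,t')$ for the operators $H_B$ in one class.

*Step 3: counting.* Discard the classes in which every member has an eigenvalue within $N^{-\theta}$ of $E$. Given $\mathcal B$, they have probability at most $1/N$.

Each remaining class contains an operator with no eigenvalue within $N^{-\theta}$ of $E$. By (4), every $H(t,t')$ differs from it by a term of norm at most $N^{-\theta}/2$ plus a term of rank at most $2R$. Therefore all but $4R$ of the ordered eigenvalues $E_j(t,t')$ stay strictly on one side of $E$ throughout the class.

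Call $(t,t')$ exceptional if it lies on the boundary of the square, or if for some $j$
$$
E_j(t-1,t'-1)\le E\le E_j(t+1,t'+1).
$$
Each $E_j$ increases strictly along each of the $2Q-1$ diagonals, so it contributes at most three points per diagonal. The exceptional fraction is therefore $O(R/Q)=O(N^{-\tau/2})$.

At any other point, (3) and its mirror image give, for $|s|\le N^{-\delta}$,
$$
H(t-1,t'-1)\le H(t,t')+s\chi\le H(t+1,t'+1).
$$
So $E$ is not an eigenvalue of the middle operator, and $\det(1+s\chi G_B\chi)\ne0$ for all such $s$. As $\chi G_B\chi$ is self-adjoint, its norm is less than $N^\delta$. ∎

### C. Rare barriers

The following statement upgrades a consequence of Kotani's support theorem [12] from almost every energy to every energy.

**Proposition 1.** *If $E$ lies outside the spectrum of $H$ for one admissible configuration $\rho^*$, then $\Lambda(E)>0$.*

*Proof.* Let $2g$ be the distance from $E$ to that spectrum, and choose $r$ with $\sum_{|j|>r}|u(j)|\le g$. We say there is a *barrier* at $x$ if $\rho_{x+j}=\rho^*_j$ for $|j|\le n+r$.

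At a barrier, take the actual potential on $[x-n,x+n]$ and the translated potential of $\rho^*$ elsewhere. The resulting operator has no spectrum closer than $g$ to $E$. By the Combes–Thomas bound [19], its Green function is at most $Ce^{-\gamma|x-y|}$, with $\gamma>0$ independent of $n$. Applying this to $1_{[x-n,x+n]}\psi$, for any solution of $H\psi=E\psi$, gives
$$
|\psi(x)|\le Ce^{-\gamma n}\max_{|y-x|\in\{n,n+1\}}|\psi(y)|. \tag{5}
$$
Set $n=\lfloor c_1\ln N\rfloor$. By (b), we can fix $c_1\le1/2$ so small that the barrier probability $\pi_N$ is at least $N^{-1/4}$ for large $N$. Put $\delta=\gamma c_1/3$.

Fix an integer $m$, and consider the blocks $[2jN,(2j+1)N]$ with $|j|\le m$. In each block mark $\lfloor\sqrt N\rfloor$ points with spacing $\lfloor\sqrt N\rfloor$. The number of marked barriers in a block has mean $\mu=\lfloor\sqrt N\rfloor\pi_N\to\infty$, and by (c) its variance is $o(\mu^2)$. With probability tending to one, every block contains at least $\mu/2$ of them.

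Call a pair of marked barriers $x<x'$ in consecutive blocks *bad* if $\|\chi G_{(x,x')}\chi\|\ge(3N)^\delta$, with $\chi$ as in Lemma 3 at scale $3N$. Two such marked points are both barriers with probability $(1+o(1))\pi_N^2\ge1/(3N)$. By Lemma 3, the expected number of bad pairs is $o(\mu^2)$. With probability tending to one, there are fewer than $\mu^2/4$.

On these events, choose one marked barrier uniformly from each block. A given pair is chosen with probability at most $4/\mu^2$. Hence some choice $x_{-m}<\dots<x_m$ contains no bad pair.

On $B=(x_j,x_{j+1})$, every solution satisfies
$$
\psi(y)=G_B(y,x_j+1)\,\psi(x_j)+G_B(y,x_{j+1}-1)\,\psi(x_{j+1}).
$$
Inserting this in (5), for $|j|<m$, gives
$$
|\psi(x_j)|\le CN^{-2\delta}\big(|\psi(x_{j-1})|+|\psi(x_j)|+|\psi(x_{j+1})|\big).
$$
For large $N$ it follows that $|\psi(x_j)|\le N^{-\delta}\max_\pm|\psi(x_{j\pm1})|$.

The solution with $\psi(x_0)=1$ and $\psi(x_0-1)=0$ therefore reaches modulus at least $N^{m\delta}$ at $x_m$ or $x_{-m}$. So with probability tending to one, an interval of length $O(mN)$ contains a subinterval with $\ln\|T_B\|\ge m\delta\ln N$. If $\Lambda(E)=0$, this contradicts Lemma 2 once $m\delta>2C_0$. ∎

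### D. From positivity to localization

**Proposition 2.** *$\Lambda$ is continuous, and part (iii) of the Theorem holds on every compact interval where $\Lambda>0$. If $\Lambda(E)>0$ for all $E\ne\pm2$, then part (ii) holds.*

*Proof. Step 1: continuity.* Let $\nu$ be the density-of-states measure. Decoupling the chain into segments shows that the mean number of eigenvalues of $H_B$ below $E$ differs from $|B|\,\nu((-\infty,E])$ by at most 2. Lemma 1 then gives, for every $n$,
$$
\nu([E-\eta,E+\eta])\le4/n+Cn^2(n^\beta\eta)^\alpha .
$$
Taking $n$ to be a small power of $1/\eta$ bounds this by $C\eta^{8\omega}$, for some $0<\omega<1/8$. The Thouless formula $\Lambda(E)=\int\ln|E'-E|\,d\nu(E')$ [19] now shows that $\Lambda$ is continuous and that $|\Lambda(E+i\eta)-\Lambda(E)|\le C\eta^{8\omega}$.

*Step 2: one box.* Let $B=[x-n,x+n]$, and let $B'$ be $B$ or one of the two halves of $B\setminus\{x\}$. Put $\eta=n^{-1/8}$ and
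$$
\Phi_{B'}(E,\eta)=\ln|\det(H_{B'}-E-i\eta)| .
$$
By Step 1, its mean is $|B'|\Lambda(E)+O(n^{1-\omega})$. Its derivative with respect to any site energy is at most $1/\eta$ in modulus, so (1) applies with $\sum_l c_l^2\le Cn/\eta^2$.

Take $t=n^{7/8}$ in (1), and use an energy grid of mesh $\eta/n$. With probability at least $1-Ce^{-n^{1/3}}$,
$$
\big|\Phi_{B'}(E,\eta')-|B'|\Lambda(E)\big|\le Cn^{1-\omega} \tag{6}
$$
for $\eta'\in\{\eta,2\eta\}$, for the three intervals $B'$, and for all $E$ in a fixed bounded range containing the spectrum.

Always $\ln|P_{B'}|\le\Phi_{B'}(E,\eta)$. For a lower bound, let $\epsilon=e^{-n^{\omega/2}}$ and note that
$$
\ln\Big(1+\frac{\eta^2}{s^2}\Big)\le C\ln\frac1\epsilon\;\ln\frac{s^2+4\eta^2}{s^2+\eta^2}\qquad(|s|\ge\epsilon).
$$
If $\operatorname{dist}(E,\sigma(H_B))\ge\epsilon$, summing this over the eigenvalues and using (6) gives
$$
\Phi_B(E,\eta)-\ln|P_B|\le Cn^{\omega/2}\big[\Phi_B(E,2\eta)-\Phi_B(E,\eta)\big]\le Cn^{1-\omega/2}.
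$$
By (2), every solution in $B$ then satisfies
$$
|\psi(x)|\le e^{-n\Lambda(E)+Cn^{1-\omega/2}}\max_\pm|\psi(x\pm(n+1))|. \tag{7}
$$

*Step 3: two boxes.* The rest follows the usual end of a multiscale argument [20]. Let $4n\le|x-y|\le n^2$. By the second part of Lemma 1, the spectra of the boxes around $x$ and $y$ are more than $2\epsilon$ apart, except with probability at most $Ce^{-n^{\omega/3}}$. Outside an event of probability of this order, therefore, *for every $E$, inequality (7) holds at $x$ or at $y$.*

For (iii), take $n=\lfloor|x-y|/4\rfloor$ and a slightly larger open interval $\Delta'\supset\Delta$ on which $\Lambda$ is bounded below. Let $\varphi_j$ be orthonormal eigenfunctions of a long finite chain. On the good event, (7) and the Cauchy–Schwarz inequality give
$$
\sum_{E_j\in\Delta'}|\varphi_j(x)\varphi_j(y)|\le Ce^{-cn}.
$$
On its complement the sum is at most one. The spectral measures converge weakly as the chain grows. The same bounds therefore hold for the total variation on $\Delta'$ of the spectral measure $\langle x|\,\cdot\,|y\rangle$ of $H$. This proves (iii).

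For (ii), apply the Borel–Cantelli lemma. Almost surely, for each $x$ and all large $n$, the alternative of Step 3 holds for all $y$ with $4n\le|x-y|\le n^2$.

Let $\psi$ be a polynomially bounded solution with $\Lambda(E)>0$ and $\psi(x)\neq0$. Then (7) fails at $x$ for large $n$, so it holds at all those $y$. For large $|y-x|$, choose $n=\lceil2|y-x|^{1/2}\rceil$ and iterate (7) a total of $\lfloor(|y-x|-4n)/(n+1)\rfloor$ times. This gives $|\psi(y)|\le e^{-(\Lambda(E)-o(1))|y|}$.

Spectrally almost every energy has a nonzero polynomially bounded solution [19]. Also, $\pm2$ are almost surely not eigenvalues, because $\nu$ has no atoms. This proves (ii). ∎

## IV. ROLE OF CORRELATIONS

It remains to find, for each energy, a configuration to which Proposition 1 applies. For $|E|>2$ the empty chain will do. In the next two subsections $E=-2\cos k$, with $0<k<\pi$.

### A. Short-range correlations

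A *cluster* is an admissible configuration with finitely many impurities. Its potential is summable, so it has a transfer matrix in the plane-wave basis,
$$
M=\lim_{L,L'\to\infty}\mathsf D(-kL)\,U_0^{-1}T_{(-L',L]}U_0\,\mathsf D(-kL')=\begin{pmatrix}a&\bar b\\ b&\bar a\end{pmatrix},\qquad|a|^2-|b|^2=1 .
$$
Here $\mathsf D(\phi)=\operatorname{diag}(e^{i\phi},e^{-i\phi})$, and $U_0$ has columns $(e^{\pm ik},1)^T$. The reflection coefficient is $\mathcal R=|b|^2/(1+|b|^2)$, and the cluster is *transparent* if $b=0$.

In the truncated model of Ref. [1] the impurity potentials do not overlap. If one impurity is transparent, every cluster is, and $\Lambda=0$. In the other direction, one reflecting cluster suffices for a gap.

**Lemma 4.** *If some cluster has $b\ne0$ at $E$, then $E$ lies outside the spectrum of an admissible periodic configuration.*

*Proof.* We claim that some product of copies of $M$ and $\mathsf D=\mathsf D(k)$ has $|\mathrm{trace}|>2$. There are three cases.

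- If $|\operatorname{tr}M|>2$, take $M$ itself.
- If $|\operatorname{tr}M|=2$, then $\pm M=1+X$ with $X^2=0$, and $|\operatorname{tr}\mathsf DX|=2|b|\sin k\ne0$. So $\operatorname{tr}\mathsf DM^j$ is unbounded in $j$.
- If $|\operatorname{tr}M|<2$, then $M^{-1}$ and $\mathsf D^{-1}$ are limits of positive powers of $M$ and $\mathsf D$, and $\operatorname{tr}(\mathsf DM\mathsf D^{-1}M^{-1})=2+4|b|^2\sin^2k>2$.

After a cyclic permutation, the product has the form $\prod_i\mathsf D(kg_i)M$ with integers $g_i\ge0$. Repeat the cluster periodically with successive displacements $g_i+L$, and let $L\to\infty$ along a sequence with $e^{ikL}\to1$. In the cell around each copy, the field of the other copies has $\ell^1$ norm $O(L^{1-\beta})$. The trace over one period therefore converges to the trace of the product. For large $L$ it exceeds 2 in modulus, so $E$ is outside the spectrum. ∎

Let $b_1(E)$ denote the entry $b$ for a single impurity, including its tail.

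**Lemma 5.** *The function $b_1$ is real-analytic on $(-2,2)$ and does not vanish identically.*

*Proof.* Put $\xi=e^{ik}$. The solution asymptotic to $\xi^n$ at $+\infty$ is $f(n;k)=\xi^ng(n)$, where
$$
g(n)=1+\sum_{j\ge1}\frac{\xi^{2j}-1}{\xi-\xi^{-1}}\,u(n+j)\,g(n+j).
$$
For $n\ge n_0$ we have $u(n)=\int_0^\infty e^{-nt}d\mu_0(t)$, with $d\mu_0=\lambda t^{\beta-1}dt/\Gamma(\beta)$. We seek $g(n)=\int e^{-nt}d\mu(t)$ for $n\ge n_1$, in the Banach space of measures on $[0,\infty)$ with norm $\int e^{-n_1t}d|\mu|$. The equation becomes
$$
\mu=\delta_0+\mathcal K_\xi\cdot(\mu*\mu_0),\qquad \mathcal K_\xi(t)=\frac1{\xi-\xi^{-1}}\Big(\frac{\xi^2}{e^t-\xi^2}-\frac1{e^t-1}\Big).
$$
Near any point of the unit circle other than $\pm1$, $\mathcal K_\xi$ is analytic in $\xi$ and bounded by $C/(e^t-1)$. The linear map on the right thus has norm at most $C\sum_{n>n_1}|u(n)|$, which is less than $1/2$ for large $n_1$. Its Neumann series shows that $f(n;k)$ is analytic in $k$ for $n\ge n_1$, and the recursion extends this to all $n$.

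Up to the factor $\pm2i\sin k$, $b_1$ is the Wronskian of $f(n;k)$ and $f(-n;-k)$. Hence it is analytic.

Suppose $b_1\equiv0$. Then $f(-n;k)$ is proportional to $\overline{f(n;k)}$, so the diagonal Green function at $E+i0$ is purely imaginary at every site and every $E\in(-2,2)$. Remling's theorem [21] states that a discrete Schrödinger operator with bounded potential and this property has zero potential. This contradicts $\lambda\neq0$. ∎

### B. Long-range correlations

Lemma 5 leaves a discrete set of energies at which a single impurity is transparent. At these energies the tails of the other impurities detune it, and we must show that the resulting reflections cannot always cancel.

**Proposition 3.** *At every $E\in(-2,2)$, some cluster is not transparent.*

*Proof.* Assume that all clusters are transparent at $E$. By Lemma 5, $|b_1(E-t)|\ge c|t|^{j_0}$ for small $t$, with some integer $j_0\geq1$. Fix an integer $q>2\beta j_0$. We consider clusters of $q+1$ impurities with mutual distances of order $d\to\infty$, and put $\ell=\lfloor\sqrt d\rfloor$.

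*Step 1: propagation between impurities.* We use an adiabatic iteration of the kind in Ref. [22]. Let $\zeta(v)$ be the analytic solution of $\zeta+1/\zeta=v$ with $\zeta(2\cos k)=e^{ik}$. With $\nabla f(n)=f(n)-f(n-1)$, define
$$
m_1=\zeta(V-E),\qquad m_{j+1}=\zeta\big(V-E+\nabla(1/m_j)\big).
$$
Let $s\ge\ell/2$ be the distance from $n$ to the nearest impurity. There $V$ is a small smooth function of real $n$, with $i$th derivative $O(s^{-i})$. By induction, the $i$th derivative of $m_{j+1}-m_j$ is $O(s^{-j-i})$. Therefore $m=m_{q+1}$ satisfies
$$
m(n)+\frac1{m(n-1)}-V(n)+E=\nabla\Big(\frac1{m_q}-\frac1{m_{q+1}}\Big)(n)=O(s^{-q-1}). \tag{8}
$$
Moreover, $m(n)$ is a fixed analytic function of $V(n-q),\dots,V(n)$, and $m=e^{ik}+O(s^{-\beta})$.

Introduce the frames
$$
U(n)=\big(2\operatorname{Im}m(n)\big)^{-1/2}\begin{pmatrix}m(n)&\overline{m(n)}\\1&1\end{pmatrix}.
$$
The matrix $U(n)^{-1}T_nU(n-1)$ lies in $SU(1,1)$, and by (8) it equals $\mathsf D(\arg m(n-1))+O(s^{-q-1})$.

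Give each impurity $l$ the cell $(l-\ell,l+\ell]$. In these frames, propagation across the gap between two cells is $\mathsf D(\phi)+O(d^{-q/2})$, with
$$
\phi=k\times(\text{number of sites in the gap})+O(\ell^{1-\beta}).
$$
The two outer half-lines likewise contribute only diagonal phases, up to $O(d^{-q/2})$.

*Step 2: one cell.* Define
$$
S=U(l+\ell)^{-1}T_{(l-\ell,l+\ell]}U(l-\ell).
$$
This is a function $S(F)$ of the field $F(n)=V(l+n)-u(n)$ of the other impurities, for $-\ell-q\le n\le\ell$.

It extends analytically, with a uniform bound, to complex $F$ with $\|F\|_\infty\le c/\ell$. Indeed, the potential in the cell then has bounded $\ell^1$ norm, and $\bar m$ is continued by running the iteration from $e^{-ik}$. By Cauchy's estimates, on half this ball $S$ has Lipschitz constant $O(\ell)$, and it differs from its Taylor polynomial of degree $q-1$ by $O((\ell\|F\|_\infty)^q)$.

For our clusters,
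$$
F(n)=d^{-\beta}\sum_{j=0}^{q-1}y_j\,(n/d)^j+O(d^{-\beta-q/2}),\qquad y_j=\frac{d^{\beta+j}F^{(j)}(0)}{j!},
$$
where $y\in\mathbb R^q$ is bounded. Since $\ell\|F\|_\infty=O(d^{-1/2})$, we obtain
$$
S=S(0)+o(1),\qquad S_{21}=\mathcal Q_d(y)+O(d^{-q/2}). \tag{9}
$$
Here $\mathcal Q_d$ is a complex polynomial of degree less than $q$, and it is the same for every impurity. Let $\epsilon_d$ be its maximum modulus on the unit ball.

For $y=(y_0,0,\dots,0)$, the field is the constant $t=y_0d^{-\beta}$. Then $S$ is the cell matrix of a lone impurity at energy $E-t$. Step 1 at that energy gives $|S_{21}|=|b_1(E-t)|+O(d^{-q/2})$. Together with (9), this shows that
$$
\epsilon_d\to0,\qquad\epsilon_d\ge cd^{-\beta j_0},\qquad d^{-q/2}=o(\epsilon_d). \tag{10}
$$

*Step 3: choice of the cluster.* Put impurities at $0$ and at $\lfloor dx_i\rfloor$, where $1<x_1<\dots<x_q$. Up to $O(1/d)$, the impurity at $0$ has
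$$
y_j(x)=\lambda\frac{(\beta)_j}{j!}\sum_ix_i^{-\beta-j}.
$$
The Jacobian of $x\mapsto y(x)$ is a nonzero multiple of a Vandermonde determinant, so the image contains an open set.

Polynomials of degree less than $q$ form a finite-dimensional space. Hence there is a fixed finite set of points $x$ such that the maximum of $|\mathcal Q(y(x))|$ over it is a norm on that space. For each $d$, choose $x$ from this set with $|\mathcal Q_d(y(x))|\ge c\epsilon_d$.

The cell matrices $S^{(0)},\dots,S^{(q)}$, ordered from the left, then satisfy $S^{(i)}_{21}=O(\epsilon_d)$ and $|S^{(0)}_{21}|\ge c\epsilon_d$.

*Step 4: moving one impurity.* Let $\Pi$ be the ordered product of $S^{(1)},\dots,S^{(q)}$ and the phase matrices between them, and let $\phi$ be the phase of the first gap. Transparency requires
$$
Xe^{i\phi}+Ye^{-i\phi}=o(\epsilon_d),\qquad X=\Pi_{21}S^{(0)}_{11},\quad Y=\Pi_{22}S^{(0)}_{21},
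$$
where $X=O(\epsilon_d)$ and $|Y|\ge c\epsilon_d$.

Now move the first impurity from $0$ to $-1$. Every vector $y$ changes by $O(1/d)$. By (9) and (10), the off-diagonal entries of the cell matrices change by $o(\epsilon_d)$ and the diagonal entries by $o(1)$. The phase $\phi$ increases by $k+o(1)$, and the other gap phases change by $o(1)$.

Every term in $X$ or $Y$ contains an off-diagonal factor, so $X$ and $Y$ change by $o(\epsilon_d)$. Transparency of the new cluster therefore requires
$$
Xe^{i(\phi+k)}+Ye^{-i(\phi+k)}=o(\epsilon_d).
$$
Eliminating $X$ gives $Y\sin k=o(\epsilon_d)$, which is a contradiction. ∎

### C. Band edges

The substitution $\psi(n)\to(-1)^n\psi(n)$ exchanges $E=2$ and $E=-2$ while replacing $u$ by $-u$. It therefore suffices to treat $E=-2$. With $\psi'(n)=\psi(n+1)-\psi(n)$, the equation reads
$$
\psi'(n)-\psi'(n-1)=V(n)\psi(n).
$$
Write $W(f,g)=fg'-f'g$. For $\beta>2$, a cluster has unique solutions $f_\pm$ tending to 1 at $\pm\infty$. For example,
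$$
f_+(n)=1+\sum_{m>n}(m-n)V(m)f_+(m). \tag{11}
$$
The cluster is *resonant* if $W(f_+,f_-)=0$.

**Lemma 6.** *If $\beta>2$ and some cluster is not resonant, then $-2$ lies outside the spectrum of an admissible periodic configuration.*

*Proof.* Repeat the cluster with period $2L$. On $[-L,L]$ the potential is bounded by $C(1+|n|)^{-\beta}$, and it converges pointwise to that of the cluster as $L\to\infty$.

Let $c_\pm$ and $s_\pm$ be the solutions with $(\psi,\psi')=(1,0)$ and $(0,1)$, respectively, at $\pm L$. Then $c_+$ and $-s_+/L$ solve (11) with the sum stopped at $L$, and with source terms $1$ and $1-n/L$. By Gronwall's inequality and dominated convergence, both tend pointwise to $f_+$. Similarly, $c_-$ and $s_-/L$ tend to $f_-$.

The trace over one period is
$$
c_-(L)+s_-'(L)=W(c_-,s_+)+W(c_+,s_-)=2L\,W(f_+,f_-)+o(L),
$$
which exceeds 2 in modulus for large $L$. ∎

**Lemma 7.** *Let $\beta=3$. If a single impurity is resonant, then a pair at distance $2L$ is not resonant for large $L$.*

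*Proof.* Let $\varphi=f_+$ for one impurity at $0$. Resonance and the evenness of $u$ give $\varphi(-n)=\pm\varphi(n)$. From (11),
$$
\varphi(n)^2=1+\lambda/|n|+O(n^{-2}).
$$
Add an impurity at $2L$. Its field is $F(n)=\lambda(2L-n)^{-3}$ for $n\le L$. Let $f$ be the solution for the pair with $f-\varphi\to0$ at $-\infty$.

The single-impurity equation has one bounded and one linearly growing solution, so its variation-of-constants kernel is $O(1+|n|+|m|)$. Since $\sum_{m\le L}(L+|m|)|F(m)|=O(1/L)$, we get $f=\varphi+O(1/L)$ uniformly for $n\le L+1$. Consequently,
$$
W(\varphi,f)(L)=\sum_{n\le L}F(n)\varphi(n)f(n)=\sum_{m\ge L}u(m)+\frac{\lambda^2\ln L}{4L^3}+O(L^{-3}).
$$
The logarithm comes from the terms $\lambda/|n|$ with $1\le|n|\le L$.

On the other hand, $\varphi'(L)=-\sum_{m\ge L}u(m)+O(L^{-3})$, while $\varphi(L)$ and $f(L)$ are $1+O(1/L)$. The two tail sums cancel in $\varphi f'=W(\varphi,f)+\varphi'f$, and therefore
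$$
f(L+1)-f(L-1)=2f'(L)-V(L)f(L)=\frac{\lambda^2\ln L}{2L^3}+O(L^{-3})\ne0 .
$$
The solution bounded at $+\infty$ is $f(2L-n)$. Its Wronskian with $f$ is $\pm f(L)[f(L+1)-f(L-1)]$, which is nonzero. ∎

*Proof of the Theorem.* An admissible configuration with $E$ outside its spectrum exists in each of the following cases:

- for $|E|>2$, the empty chain;
- for $|E|<2$, by Proposition 3 and Lemma 4;
- for $|E|=2$ and $\beta=3$, by Lemmas 6 and 7.

Proposition 1 gives $\Lambda(E)>0$ in all of them. Proposition 2 gives continuity and parts (ii) and (iii). Finally, $\Lambda(E)\to\infty$ as $|E|\to\infty$, so for $\beta=3$ the localization length is bounded. ∎

## V. CONCLUSIONS

The random-dipole chain is an insulator at every energy and for all values of its parameters. The metallic regions in the phase diagram of Ref. [1] exist only when the tail is exactly zero. Any nonzero dipolar tail makes the localization length bounded and stops the spreading of wave packets. This holds even at energies where an isolated dipole, including its tail, is perfectly transparent.

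For other exponents $\beta>1$ we obtained pure point spectrum and a finite localization length away from $E=\pm2$. For $\beta>2$, Lemma 6 also covers these two energies unless every cluster is resonant there. The remaining band-edge cases are open, as is the non-summable tail $\beta=1$. The proof gives no useful numerical bound on the localization length, so the growth of its peaks as $\lambda\to0$ remains to be determined.
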